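\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{o_{\PP}}
\newcommand{\Op}{O_{\PP}}
\newcommand{\pto}{\overset{\PP}{\longrightarrow}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Depth First Search Profile\\ of a Configuration Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enriquez, Faraud, M\'enard and Noiry proved that the rescaled contour process of the Depth First Search on a supercritical configuration model converges to an explicit deterministic curve. We give a short proof of this theorem. The height of the search is a sum of indicators, one for each edge. The classical giant component theorem gives the mean of each indicator, and a second moment argument concludes. No ladder times, differential equations or branching process couplings are needed. The proof requires only the convergence of the degree distribution and of its mean, so it also removes the second moment and maximum degree assumptions of the original theorem.
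\end{abstract}

\section{Introduction}

The configuration model, which goes back to Bender and Canfield \cite{BC} and Bollob\'as \cite{Bol}, is the multigraph obtained by attaching a prescribed number of half-edges to each of $N$ vertices and matching these half-edges uniformly at random. Molloy and Reed \cite{MR95,MR98} determined when it has a giant component, and how large this component is. Their result was later reproved under weaker assumptions by Janson and Luczak \cite{JL} and by Bollob\'as and Riordan \cite{BR}.

The Depth First Search (DFS) builds a spanning tree of the giant component whose height is of order $N$. Enriquez, Faraud and M\'enard \cite{EFM} found the limiting shape of this tree for Erd\H{o}s--R\'enyi graphs, and together with Noiry \cite{EFMN} they treated the configuration model. The proof in \cite{EFMN} cuts the search at ladder times and follows the degrees in the graph induced by the unexplored vertices. The drift between two ladder times is computed with polynomially small errors, using Galton--Watson couplings and a switching inequality. An extension of Wormald's method \cite{Wor} then leads to an infinite system of differential equations, which is solved after a change of time. The same machinery is applied to induced paths in \cite{EFMN2}, and we know of no other proof of the theorem. For $G(N,(1+\varepsilon)/N)$, Diskin and Krivelevich \cite{DK} gave a simpler argument that determines the maximal height up to $O(\varepsilon^3)N$. Jacquet and Janson \cite{JJ} studied the depth of the search in a different model, that of random digraphs with independent outdegrees.

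\bigskip

The purpose of this article is to prove the theorem of \cite{EFMN} without this machinery. We pair half-edges one at a time, only when the search needs them, and we measure time by the number of pairs formed. The argument has three steps.
\begin{enumerate}
\item Turn each unpaired half-edge of a visited vertex into a vertex of degree one. What remains to be explored is then a configuration model. Unexplored vertices keep their original degrees in it, so its degree distribution is easy to compute.
\item The next pairing starts from one of these vertices of degree one. It adds one unit to the height for exactly as long as it takes to explore the component of that vertex. The giant component theorem gives the law of this duration.
\item A duration is either negligible or close to a deterministic value, and the search quickly finds out which. Durations that start at well separated times are therefore almost uncorrelated, and the height concentrates around its mean.
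\end{enumerate}
The increasing and decreasing parts of the profile come out of the same computation. The only result on random graphs used in the proof is the law of large numbers for the giant component (Theorem A below), on which \cite{EFMN} relies as well.

Several ingredients are borrowed. Pairing half-edges one at a time is the approach of \cite{MR98,JL}, and Lemma~\ref{lem:sleep} is a discrete time version of estimates in \cite{JL}, where the function $u\varphi(u)$ below already appears. Exploding vertices into vertices of degree one, and using the symmetry between the latter, is a device introduced by Janson \cite{Jperc} for percolation. Writing a height as a count of ancestors is standard for random trees, see \cite{LGLJ}. The link between long stays in the stack and the giant component of the unexplored graph is used in \cite{EFM,EFMN,DK}. Our contribution is to combine these into a direct computation of the height.

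\section{The DFS exploration and statement of the results}

\subsection{Depth First Search and its contour process}\label{sec:dfs}

During the DFS of a multigraph with $N$ vertices, each vertex is first \emph{sleeping}, then \emph{active}, and finally \emph{retired}. The active vertices form a list, which is initially empty. Each step is of one of three kinds.
\begin{enumerate}
\item If the list is empty, a uniformly chosen sleeping vertex is put in it. This vertex is called a \emph{root}.
\item If no edge joins the last vertex of the list to a sleeping vertex, that last vertex retires.
\item Otherwise one such edge is chosen uniformly, and its sleeping endpoint is appended to the list.
\end{enumerate}
There are $2N$ steps. We write $S_n$ for the set of sleeping vertices and $X_n$ for the number of active vertices after $n$ steps. The walk $(X_n)_{0\le n\le 2N}$ has increments $\pm1$ and is called the \emph{contour process}.

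Up to a shift of time by one step, this is the process constructed and analysed in \cite[Section 4]{EFMN}, where each vertex goes through its edges in a uniformly random order. (The introductory description in that paper orders neighbours by label. The proof there concerns the random order, and so does ours.)

\subsection{The configuration model and its giant component}\label{sec:cm}

For each $N$, fix a degree sequence of length $N$ with even sum $2m$, and let $N_d$ be the number of its terms equal to $d$. We run the DFS on the corresponding configuration model. Let $\pi=(\pi_d)_{d\ge0}$ be a probability distribution with generating function $f$ and finite mean $\mu=f'(1)$. Our only assumption is
\begin{equation}\tag{H}\label{H}
\frac{N_d}{N}\to\pi_d\ \text{ for all } d,\qquad \frac{2m}{N}\to\mu,\qquad \mu<\sum_{d}d(d-1)\pi_d\le\infty .
\end{equation}
The hypotheses of \cite{EFMN} imply \eqref{H}. They require in addition that the second moment converges to a finite limit and that the maximum degree is $O(N^{1/\gamma})$ for some $\gamma>2$. The first two conditions in \eqref{H} give uniform integrability:
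\begin{equation}\label{eq:ui}
\lim_{D\to\infty}\ \sup_N\ \frac1N\sum_{d>D}dN_d=0 .
\end{equation}
In particular, any $o(N)$ vertices carry $o(N)$ half-edges.

The limits below are expressed through the function
\[
\varphi(u)=\mu u-f'(u),\qquad u\in[0,1].
\]
The last condition in \eqref{H} forces $\pi_d>0$ for some $d\ge3$, so $\varphi$ is strictly concave. Moreover $\varphi(0)\le0=\varphi(1)$ and $\varphi'(1-)<0$. Hence $\varphi$ has a unique zero $q\in[0,1)$, is positive on $(q,1)$, and attains its maximum at the unique point $u_c\in(q,1)$ where $f''(u_c)=\mu$. For $u\in[q,1]$, define $u^-\in[q,u_c]$ and $u^+\in[u_c,1]$ by
\[
\varphi(u^-)=\varphi(u)=\varphi(u^+).
\]
Both depend continuously on $u$, and one of them equals $u$. The constants of \cite{EFMN} are
\[
\rho_\pi=1-q,\qquad \xi_\pi=1-f(q),\qquad \alpha_c=1-f(u_c).
\]

We write $\op$ and $\Op$ for orders of magnitude in probability. We shall use the giant component theorem in the following form, in which the number of vertices need not be exactly $N$.

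\begin{theoremA}[\cite{MR98,JL,BR}]
Consider a sequence of configuration models, indexed by $N$, with $c_dN+o(N)$ vertices of degree $d$ for each $d$. Let $F(s)=\sum_d c_ds^d$. Assume that $F'(1)<\infty$, that there are $F'(1)N+o(N)$ half-edges, and that $c_d>0$ for some $d\ge3$. Let $\theta$ be the smallest solution in $[0,1]$ of $F'(\theta)=\theta F'(1)$. Then the largest component has
\begin{itemize}
\item $(F(1)-F(\theta))N+\op(N)$ vertices, of which $c_1(1-\theta)N+\op(N)$ have degree one;
\item $\frac12F'(1)(1-\theta^2)N+\op(N)$ edges.
\end{itemize}
The maximal numbers of vertices and of edges in any other component are $\op(N)$.
\end{theoremA}

For $c_1>0$ this is \cite[Theorem 2.3 and Remark 2.6]{JL}. It includes the critical and subcritical cases, where $\theta=1$. For $c_1=0$ we have $\theta=0$, and the statement is given by \cite[Theorem 1]{BR}, the edge counts following from the vertex counts by uniform integrability. For our original graph, $F=f$ and $\theta=q$, so the giant component has $\xi_\pi N+\op(N)$ vertices.

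\subsection{Main results}

For $\alpha\in[0,\xi_\pi)$ and $u=f^{-1}(1-\alpha)$, set as in \cite{EFMN}
\begin{equation}\label{eq:g}
\begin{aligned}
g(\alpha,s)&=\frac{1}{1-\alpha}\,f\Big(u-(1-s)\frac{f'(u)}{\mu}\Big),\\
\widehat g(\alpha,s)&=\frac{\partial_sg(\alpha,s)}{\partial_sg(\alpha,1)}=\frac{1}{f'(u)}\,f'\Big(u-(1-s)\frac{f'(u)}{\mu}\Big).
\end{aligned}
\end{equation}
The first statement, proved in \cite{EFMN} for $\alpha\le\alpha_c$, gives the meaning of $g$. It is the central step of the original proof. Here it is a by-product, and the proof of Theorem~\ref{th:profile} does not use it.

\begin{proposition}\label{prop:law}
Assume \eqref{H}. Let $\alpha\in[0,\xi_\pi)$ and $\tau=\inf\{n\ge1:|S_n|\le(1-\alpha)N\}$. Given its vertices and their degrees, the graph induced by $S_\tau$ is a configuration model. Its empirical degree distribution converges in probability to the law with generating function $g(\alpha,\cdot)$.
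\end{proposition}

The next statement is the main theorem of \cite{EFMN}, under the weaker assumption \eqref{H}.

\begin{theorem}\label{th:profile}
Assume \eqref{H}. Then
\[
\sup_{t\in[0,2]}\Big|\frac{X_{\lceil tN\rceil}}{N}-h(t)\Big|\pto0,
\]
where $h$ is a continuous function which vanishes on $[2\xi_\pi,2]$ and is described as follows on $[0,2\xi_\pi]$. There is a unique continuous function $\alpha:[0,\rho_\pi]\to[0,\alpha_c]$ satisfying $1-\rho=\widehat g(\alpha(\rho),1-\rho)$. The graph of $h$ consists of an increasing arc
\[
x^\uparrow(\rho)=(2-\rho)\alpha(\rho)-\int_\rho^{\rho_\pi}\alpha(r)\dd r,\qquad
y^\uparrow(\rho)=\rho\,\alpha(\rho)+\int_\rho^{\rho_\pi}\alpha(r)\dd r,
\]
followed by a decreasing arc
\[
x^\downarrow(\rho)=x^\uparrow(\rho)+2\big(1-\alpha(\rho)\big)\big(1-g(\alpha(\rho),1-\rho)\big),\qquad
y^\downarrow(\rho)=y^\uparrow(\rho),
\]
both parametrized by $\rho\in[0,\rho_\pi]$.
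\end{theorem}

Continuity of $\alpha$ serves only to fix $\alpha(0)=\alpha_c$, as the equation is void at $\rho=0$. Our proof produces both arcs at once, as the single curve
\begin{equation}\label{eq:curve}
y(w)=\mu\int_{w^+}^1(u-u^-)\dd u,\qquad x(w)=2\big(1-f(w)\big)-y(w),\qquad w\in[q,1].
\end{equation}
Lemma~\ref{lem:curve} checks that the two descriptions agree. Since the active vertices always form a simple path, we also recover the following bound.

\begin{corollary}
Assume \eqref{H} and let $\varepsilon>0$. With probability tending to one, the graph contains a simple path of length at least $\big(\int_0^{\rho_\pi}\alpha(r)\dd r-\varepsilon\big)N$.
\end{corollary}

\begin{remark}
If $\sum_dd^2N_d=O(N)$, as in \cite{EFMN}, the graph is simple with probability bounded away from zero \cite{Jsimple}. The theorem and its corollary then also hold for the uniform simple graph with the given degrees.
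\end{remark}

\section{Examples}

\subsection{Poisson distribution}
If $f(s)=e^{c(s-1)}$ with $c>1$, then $\widehat g(\alpha,s)=e^{c(1-\alpha)(s-1)}$ and $\alpha(\rho)=1+\log(1-\rho)/(c\rho)$. The maximum of $h$ is $\rho_\pi-\mathrm{Li}_2(\rho_\pi)/c$, where $\mathrm{Li}_2$ is the dilogarithm. This is the Erd\H{o}s--R\'enyi value of \cite{EFM}.

\subsection{Degrees at most three}
If $\pi$ is supported on $\{0,1,2,3\}$ and $3\pi_3>\pi_1$, then $\varphi(u)=3\pi_3(u-q)(1-u)$ with $q=\pi_1/(3\pi_3)$. Thus $u^-=1+q-u$ for $u\ge u_c$, and \eqref{eq:curve} gives $y(w)=\mu(w-q)(1-w)$. For cubic graphs the profile is
\[
\big(2(1-w^3)-3w(1-w),\ 3w(1-w)\big),\qquad w\in[0,1],
\]
and its height is $3/4$.

\subsection{Infinite variance}
If $\pi$ has finite mean and infinite variance, the last condition in \eqref{H} holds automatically. Theorem~\ref{th:profile} therefore covers tails $\sum_{j\ge d}\pi_j\sim Cd^{-\gamma}$ with $1<\gamma\le2$, which are excluded in \cite{EFMN}. A remark in that paper anticipated that a first moment should suffice.

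\section{Exploring while pairing}\label{sec:explore}

We generate the matching during the search. Initially all vertices are sleeping and all half-edges are unpaired. The following rules are applied until every vertex is retired.
\begin{enumerate}
\item If no vertex is active, choose a root uniformly among the sleeping vertices.
\item If the last active vertex has no unpaired half-edge, retire it.
\item Otherwise select one of its unpaired half-edges uniformly, and pair it with a uniform partner among all the other unpaired half-edges. If the partner belongs to a sleeping vertex, append this vertex to the active list. We then say that the pairing \emph{discovers} it.
\end{enumerate}
Equivalently, one may sample a uniform matching in advance and read rule 3 as revealing one of its pairs. The edges from the last active vertex to sleeping vertices are all unrevealed, and each is equally likely to be revealed first. So the activations and retirements are the steps of the DFS of Section~\ref{sec:dfs}. A pairing that discovers no vertex does not count as a step.

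Number the pairings $0,\dots,m-1$, and let $e_k$ be the half-edge selected first in pairing $k$. \emph{Stage $k$} is the instant when $e_k$ has been selected but its partner has not, and $\F_k$ is the history up to that instant. Given $\F_k$, the $2(m-k)$ unpaired half-edges are matched uniformly. At stage $k$, let $V_k(d)$ be the number of sleeping vertices of degree $d$ in the whole graph, let $Y_k$ be the number of active vertices, and let $n_k$ be the number of DFS steps made so far. Counting activations and retirements gives
\begin{equation}\label{eq:time}
n_k=2\Big(N-\sum_dV_k(d)\Big)-Y_k,\qquad X_{n_k}=Y_k .
\end{equation}

Let $R$ be the number of roots chosen up to and including the root of the largest component. Given the graph, as long as this component is unvisited, each new root falls in it with probability at least its relative size, which is $\xi_\pi+\op(1)$. Hence $R=\Op(1)$. By Theorem A, the components visited earlier have $\op(N)$ vertices and edges in total. It follows that
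\begin{equation}\label{eq:end}
\begin{gathered}
\text{the exploration of the largest component ends after}\\
2\xi_\pi N+\op(N)\text{ steps and }(1-q^2)m+\op(N)\text{ pairings.}
\end{gathered}
\end{equation}

\subsection{Residual graphs}

The \emph{residual graph} $G_k$ has two kinds of vertices:
\begin{itemize}
\item the vertices sleeping at stage $k$, with all their half-edges;
\item one new vertex of degree one, called a \emph{leaf}, for each half-edge that is unpaired and attached to an active vertex at stage $k$.
\end{itemize}
Its edges are the pairings $k,\dots,m-1$. Retired vertices have no unpaired half-edge, so given $\F_k$ the graph $G_k$ is a configuration model. We regard $e_k$ as one of its leaves and set
\[
L_k=\text{number of edges in the component of $e_k$ in $G_k$}.
\]

\begin{lemma}\label{lem:count}
For $k<j<m$, we have $k+L_k>j$ if and only if pairing $k$ discovers a vertex that is still active at stage $j$. In particular this event belongs to $\F_j$, and
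\begin{equation}\label{eq:count}
Y_j=1+\sum_{k<j}\one\{k+L_k>j\}.
\end{equation}
\end{lemma}

\begin{proof}
If pairing $k$ discovers no vertex, it joins two leaves of $G_k$, and $L_k=1$.

Suppose that it discovers $v$. Consider the period from pairing $k$ until the retirement of $v$, and let $D$ be the set of vertices discovered in this period. The discovering edges connect $D$ to the leaf $e_k$. Each pairing of the period joins a vertex of $D$ to a vertex of $D$ or to a leaf of $G_k$. All half-edges of $D$ are paired during the period, because the vertices of $D$ retire no later than $v$. The pairings of the period are therefore exactly the edges of the component of $e_k$, and their numbers are $k,\dots,k+L_k-1$. The vertex $v$ is active at stage $j$ if and only if pairing $j$ is one of them.

Formula \eqref{eq:count} follows, since every active vertex except the root was discovered by exactly one pairing.
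\end{proof}

\subsection{Analysis of the graphs $G_k$}

For $u\in(q,1]$ put
\[
k(u)=\lfloor(1-u^2)m\rfloor .
\]
The parameter $u$ decreases as the search proceeds. The next lemma is a short martingale computation, given in Section~\ref{sec:sleep}.

\begin{lemma}\label{lem:sleep}
Let $u\in(q,1]$ and $k=k(u)$. Then $V_k(d)/N\pto\pi_du^d$ for every $d$, and
\[
\frac1N\sum_dV_k(d)\pto f(u),\qquad \frac1N\sum_ddV_k(d)\pto uf'(u).
\]
\end{lemma}

The main result of this section is a law of large numbers for the height, with $y$ as in \eqref{eq:curve}.

\begin{theorem}\label{th:height}
For every $w\in(q,1)$, we have $Y_{k(w)}/N\pto y(w)$.
\end{theorem}

We first find the mean of each term of \eqref{eq:count}. For $q<w<u<1$, let
\[
I(u,w)=\one\{k(u)+L_{k(u)}>k(w)\},\qquad p(u,w)=\Big(1-\frac{u^-}{u}\Big)\one\{u^-<w\}.
\]

\begin{lemma}\label{lem:mean}
If $q<w<u<1$ and $u^-\ne w$, then $\E\big[I(u,w)\mid\F_{k(u)}\big]\to p(u,w)$ in $L^1$.
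\end{lemma}

\begin{proof}
Let $k=k(u)$. The graph $G_k$ has $2(m-k)=\mu u^2N+o(N)$ half-edges. By Lemma~\ref{lem:sleep}, $uf'(u)N+\op(N)$ of them belong to sleeping vertices, so there are $u\varphi(u)N+\op(N)$ leaves. The degrees of $G_k$ thus satisfy the assumptions of Theorem A in probability, with
\[
F(s)=f(us)+u\varphi(u)s,\qquad F'(1)=\mu u^2,\qquad c_1\ge u\varphi(u)>0.
\]
Since
\[
F'(s)-sF'(1)=u\big(\varphi(u)-\varphi(us)\big),
\]
we have $\theta=u^-/u$.

Every subsequence of values of $N$ has a further subsequence along which these assumptions hold almost surely. We may therefore apply Theorem A conditionally on $\F_k$. The largest component of $G_k$ has $(u^2-(u^-)^2)m+\op(N)$ edges and contains a fraction $1-u^-/u+\op(1)$ of the vertices of degree one. All other components have $\op(N)$ edges.

Let $Z$ be the fraction of the vertices of degree one in $G_k$ whose component has more than $k(w)-k(u)=(u^2-w^2)m+O(1)$ edges. By the previous paragraph, $Z\pto1-u^-/u$ if $u^-<w$, and $Z\pto0$ if $u^->w$. Given $\F_k$, the vertices of degree one are exchangeable, and $e_k$ is one of them. Hence $\E[I(u,w)\mid\F_k]=\E[Z\mid\F_k]$, and the claim follows because $0\le Z\le1$.
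\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:height}]
Fix $w$, and write $I_u=I(u,w)$ and $p_u=p(u,w)$. Under the measure $2u\dd u$, the set where $\lfloor(1-u^2)m\rfloor$ takes a given value in $\{0,\dots,m-1\}$ has mass $1/m$. So \eqref{eq:count} reads
\begin{equation}\label{eq:int}
\frac{Y_{k(w)}}{m}=\int_w^1I_u\,2u\dd u+O\Big(\frac1m\Big).
\end{equation}

Let $w<z<u<1$ with $u^-\ne w$ and $z^-\ne w$. These last conditions exclude at most one value of $u$ and of $z$. We claim that there is an $\F_{k(z)}$-measurable indicator $J$ with $\E|I_u-J|\to0$.
\begin{itemize}
\item If $u^->w$, take $J=0$. Indeed $\E I_u\to0$ by Lemma~\ref{lem:mean}.
\item If $u^-<w$, take $J=I(u,z)$, which is $\F_{k(z)}$-measurable by Lemma~\ref{lem:count}. We have $J\ge I_u$, and by Lemma~\ref{lem:mean} both $\E J$ and $\E I_u$ tend to $1-u^-/u$.
\end{itemize}
Conditioning on $\F_{k(z)}$ and applying Lemma~\ref{lem:mean} to $I_z$, we obtain
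\[
\E\big[(I_u-p_u)(I_z-p_z)\big]=\E\Big[(J-p_u)\big(\E[I_z\mid\F_{k(z)}]-p_z\big)\Big]+o(1)\longrightarrow0 .
\]
By symmetry this limit holds for almost every $(u,z)\in(w,1)^2$. Fubini's theorem and dominated convergence give
\[
\E\bigg[\Big(\int_w^1(I_u-p_u)\,2u\dd u\Big)^2\bigg]\longrightarrow0 .
\]
As $2m/N\to\mu$, we deduce from \eqref{eq:int} that
\[
\frac{Y_{k(w)}}{N}\pto\mu\int_w^1(u-u^-)\one\{u^-<w\}\dd u .
\]
For $u>w$, the condition $u^-<w$ is equivalent to $u>w^+$. The limit is therefore $y(w)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Proposition~\ref{prop:law}}

Given the history up to step $\tau$, the unpaired half-edges are matched uniformly. Condition further on the set of half-edges of $S_\tau$ whose partner is also attached to $S_\tau$. The matching of this set is still uniform, which proves the first claim.

Let $u=f^{-1}(1-\alpha)\in(q,1]$ and $k=k(u)$. By Lemma~\ref{lem:sleep}, the sleeping set at stage $k$ has size $(1-\alpha)N+\op(N)$. This set and $S_\tau$ are nested, so they differ by $\op(N)$ vertices, which carry $\op(N)$ half-edges by \eqref{eq:ui}. It is thus enough to find the induced degrees at stage $k$.

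At that stage, the fraction of unpaired half-edges that belong to sleeping vertices is $\sigma+\op(1)$, where $\sigma=f'(u)/(\mu u)$. Given $\F_k$, the partners of any fixed number of unpaired half-edges are therefore asymptotically independent, each belonging to a sleeping vertex with probability $\sigma$. In particular, the induced degrees of two given sleeping vertices of degree $d$ are asymptotically independent with law $\mathrm{Bin}(d,\sigma)$. By Chebyshev's inequality for each $d$, and by \eqref{eq:ui} for the large values of $d$, the number of sleeping vertices of induced degree $i$ is
\[
N\sum_d\pi_du^d\,\PP\big(\mathrm{Bin}(d,\sigma)=i\big)+\op(N).
\]
The sum is the coefficient of $s^i$ in $f\big(u(1-\sigma+\sigma s)\big)=(1-\alpha)g(\alpha,s)$. \qed

\subsection{Proof of Theorem~\ref{th:profile}}

Define $h(x(w))=y(w)$ for $w\in[q,1]$, and $h=0$ on $[2\xi_\pi,2]$. By Lemma~\ref{lem:curve} below, which is a calculus exercise, $h$ is well defined, continuous, and has the graph stated in the theorem.

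Let $t\in(0,2\xi_\pi)$, and write $t=x(w)$ with $w\in(q,1)$. By \eqref{eq:time}, Lemma~\ref{lem:sleep} and Theorem~\ref{th:height},
\[
\frac{n_{k(w)}}{N}\pto2\big(1-f(w)\big)-y(w)=t,\qquad \frac{X_{n_{k(w)}}}{N}\pto y(w)=h(t).
\]
Since $X$ has increments $\pm1$, it follows that $X_{\lceil tN\rceil}/N\pto h(t)$.

Now let $t\in(2\xi_\pi,2]$. By \eqref{eq:end}, with probability tending to one the largest component is finished before step $\lceil tN\rceil$. The active vertices at that step then lie in a single other component, so $X_{\lceil tN\rceil}=\op(N)$ by Theorem A.

We have proved convergence at every $t\in(0,2]\setminus\{2\xi_\pi\}$, hence simultaneously on an arbitrarily fine finite grid. As $|X_n-X_{n'}|\le|n-n'|$ and $h$ is uniformly continuous, the convergence is uniform on $[0,2]$. \qed

\section{Technical lemmas}

\subsection{Counting sleeping vertices}\label{sec:sleep}

\begin{proof}[Proof of Lemma~\ref{lem:sleep}]
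Fix $d$, and write $K=k(u)$ and $V_k=V_k(d)$. Since $u>q$, \eqref{eq:end} shows that, with probability tending to one, stage $K$ occurs before the largest component is finished. So only $\Op(1)$ roots are chosen before stage $K$.

For $k<K$, let $B_k$ be the indicator that pairing $k$ discovers a vertex of degree $d$, and let $R_k$ be the number of roots of degree $d$ chosen between stages $k$ and $k+1$. Then
\[
V_{k+1}=V_k-B_k-R_k,\qquad \E[B_k\mid\F_k]=a_kV_k,\qquad\text{where } a_k=\frac{d}{2m-2k-1}.
\]
Put $b_k=\prod_{i<k}(1-a_i)$. We have $a_i=O(1/N)$ uniformly in $i<K$, so
\[
\log b_K=-\sum_{i<K}\frac{d}{2m-2i-1}+O\Big(\frac1N\Big)\longrightarrow d\log u .
\]
In particular, for large $N$ the numbers $b_0,\dots,b_K$ are bounded away from zero. Telescoping gives
\[
\frac{V_K}{b_K}=V_0+\sum_{k<K}\frac{a_kV_k-B_k}{b_{k+1}}-\sum_{k<K}\frac{R_k}{b_{k+1}} .
\]
The first sum consists of at most $m$ bounded martingale differences, so it has mean zero and variance $O(N)$. The second sum and $N_d-V_0$ are $\Op(1)$, by the bound on the number of roots. Hence $V_K/N\pto\pi_du^d$. The two other limits follow by summing over $d$, using $V_K(d)\le N_d$ and \eqref{eq:ui}.
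\end{proof}

\subsection{The limiting curve}

\begin{lemma}\label{lem:curve}
Let $x$ and $y$ be the continuous functions defined in \eqref{eq:curve}.
\begin{enumerate}
\item[(i)] The function $x$ decreases strictly from $2\xi_\pi$ to $0$ on $[q,1]$. The function $y$ vanishes at $q$ and $1$, increases on $[q,u_c]$ and decreases on $[u_c,1]$.
\item[(ii)] The function $\alpha(\cdot)$ of Theorem~\ref{th:profile} exists and is unique. There is a bijection $\rho\mapsto u$ from $[0,\rho_\pi]$ onto $[u_c,1]$ under which
\[
(x^\uparrow,y^\uparrow)(\rho)=(x,y)(u),\qquad (x^\downarrow,y^\downarrow)(\rho)=(x,y)(u^-).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The equality $\varphi(u^-)=\varphi(u)$ can be written
\begin{equation}\label{eq:chord}
\mu(u-u^-)=f'(u)-f'(u^-).
\end{equation}

(i) The claims on $y$ hold because $w\mapsto w^+$ decreases from $1$ to $u_c$ on $[q,u_c]$ and is the identity on $[u_c,1]$. They give the values of $x$ at $q$ and $1$, and show that $x$ decreases strictly on $[q,u_c]$. On $[u_c,1]$, \eqref{eq:chord} gives $x'(w)=-f'(w)-f'(w^-)<0$.

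(ii) For $u\in[u_c,1]$, set
\[
r(u)=\frac{\mu(u-u^-)}{f'(u)}=1-\frac{f'(u^-)}{f'(u)} .
\]
When $u$ increases, $u^-$ decreases. So $r$ is continuous and strictly increasing, from $r(u_c)=0$ to $r(1)=1-q=\rho_\pi$.

Let $\rho\in(0,\rho_\pi]$ and $\alpha=1-f(u)$ with $u\in[u_c,1]$. Put $z=u-\rho f'(u)/\mu$, which lies in $[0,u)$ because $f'(u)\le\mu u$. By \eqref{eq:g},
\begin{align*}
1-\rho=\widehat g(\alpha,1-\rho)
&\iff f'(u)-\mu(u-z)=f'(z)\\
&\iff \varphi(z)=\varphi(u)\iff z=u^-\iff\rho=r(u).
\end{align*}
The unique continuous solution is therefore $\alpha(\rho)=1-f(r^{-1}(\rho))$, and it decreases from $\alpha_c$ to $0$.

Now let $\rho\in[0,\rho_\pi]$ and $u=r^{-1}(\rho)$. The change of variable $a=1-f(s)$ gives
\[
y(u)=\int_u^1r(s)f'(s)\dd s=\int_0^{\alpha(\rho)}\alpha^{-1}(a)\dd a
=\rho\,\alpha(\rho)+\int_\rho^{\rho_\pi}\alpha(s)\dd s=y^\uparrow(\rho),
\]
where the third equality slices the area under $\alpha^{-1}$ horizontally. Hence $x(u)=2\alpha(\rho)-y^\uparrow(\rho)=x^\uparrow(\rho)$. Finally, $y(u^-)=y(u)$ by \eqref{eq:curve}, and $(1-\alpha(\rho))\,g(\alpha(\rho),1-\rho)=f(u^-)$ by \eqref{eq:g}. Thus
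\[
x(u^-)-x(u)=2\big(f(u)-f(u^-)\big)=2\big(1-\alpha(\rho)\big)\big(1-g(\alpha(\rho),1-\rho)\big),
\]
which is $x^\downarrow(\rho)-x^\uparrow(\rho)$.
\end{proof}

\end{document}
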